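\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}

\title{Ramsey-Tur\'an densities of cliques are eventually periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varrho_p(q)$ be the largest asymptotic edge density of $K_q$-free graphs in which every set of linear size spans a $K_p$. Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi conjectured that the extremal graphs evolve periodically in $q$, starting from a core with two classes. Liu, Reiher, Sharifzadeh and Staden refuted this by finding better cores. We prove that the periodicity itself holds for every $p$ once $q$ is large: if $q>22p^3$, then every extremal graph for $\varrho_p(q)$ is essentially an extremal graph for $\varrho_p(q-p)$ joined to one new class. We also determine the core, and hence $\varrho_p(q)$, whenever the residue of $q-1$ modulo $p$ is at most $c\sqrt p$.
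\end{abstract}
\emph{Keywords: Ramsey-Tur\'an, periodicity, weighted Tur\'an, Bollob\'as-Erd\H{o}s graph.}

\section{Introduction}
\subsection{Ramsey-Tur\'an theory}
Tur\'an graphs avoid large cliques by having large independent sets. Ramsey-Tur\'an theory asks how many edges are lost when such sets are ruled out. For $p\ge2$, let $\alpha_p(G)$ be the largest size of a vertex set spanning no $K_p$, and let $RT_p(n,K_q,m)$ be the largest size of an $n$-vertex $K_q$-free graph with $\alpha_p\le m$. The limit
\[
\varrho_p(q):=\lim_{\eps\to0}\lim_{n\to\infty}\frac{RT_p(n,K_q,\eps n)}{\binom n2}
\]
exists~\cite{EHSSS}. A sequence of $K_q$-free graphs with $\alpha_p=o(n)$ and density tending to $\varrho_p(q)$ is \emph{asymptotically extremal}. Throughout, we write
\[
q=tp+\ell+1\quad(t\ge1,\ 0\le \ell<p)\qquad\text{and}\qquad \lambda_p(q):=\frac1{1-\varrho_p(q)}.
\]
There are $K_{p+1}$-free graphs with $\alpha_p=o(n)$~\cite{ER}. Joining one of suitable order to an extremal graph gives
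\begin{equation}\label{eq:join}
\lambda_p(q+p)\ge\lambda_p(q)+1,\qquad\text{and hence}\qquad\lambda_p(q)\ge t.
\end{equation}

For $p=2$, the densities were determined by Erd\H{o}s and S\'os~\cite{ES}, Szemer\'edi~\cite{Sz}, Bollob\'as and Erd\H{o}s~\cite{BE}, and Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}. In that case $\lambda_2(q+2)=\lambda_2(q)+1$ for all $q\ge3$. For general $p$, Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS} proved $\lambda_p(q)\le(q-1)/p$, which settles $\ell=0$, and proposed the following for $\ell\ge1$.

\begin{conjecture}[\cite{EHSSS}]\label{conj}
Asymptotically extremal graphs for $\varrho_p(q)$ consist of classes $V_0,\dots,V_t$, each spanning $o(n^2)$ edges. The pair $(V_0,V_1)$ has density $\ell/p+o(1)$, and every other pair has density $1-o(1)$.
\end{conjecture}

The conjecture makes two predictions. One is \emph{periodicity}: increasing $q$ by $p$ merely adds a class joined to everything else. The other is that the \emph{core}, to which these classes are added, has two classes.

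After work of Balogh and Lenz~\cite{BL1,BL2}, Liu, Reiher, Sharifzadeh and Staden~\cite{LRSS} constructed the conjectured graphs for $\ell\le p/2$ and determined $\varrho_3(3t+2)$ and $\varrho_4(4t+2)$. They also disproved the conjecture, by finding denser cores with more classes when $p$ is a large power of $2$. Balogh, Brada\v{c} and Lidick\'y~\cite{BBL} used flag algebras to determine $\varrho_5(12)$ and $\varrho_6(14)$ and to bound several other values. In these papers periodicity is obtained only for residue classes whose densities are computed exactly. Our main result is that it always sets in.

\begin{theorem}\label{thm:period}
Let $p\ge2$ and $q>22p^3$. Then
\[
\lambda_p(q)=\lambda_p(q-p)+1.
\]
Moreover, if $G$ is asymptotically extremal for $\varrho_p(q)$, then all but $o(n)$ of its vertices can be split into sets $A$ and $B$ such that $|A|=(1+o(1))n/\lambda_p(q)$, $A$ spans $o(n^2)$ edges, the pair $(A,B)$ has density $1-o(1)$, and $G[B]$ is asymptotically extremal for $\varrho_p(q-p)$.
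\end{theorem}

Thus, for each $p$, all the densities $\varrho_p(q)$ and their extremal graphs are governed by finitely many cases. In particular, there are constants $c_{p,0},\dots,c_{p,p-1}$ such that $\varrho_p(q)=1-1/(t+c_{p,\ell})$ whenever $t\ge22p^2$.

Gao, Jiang, Liu and Sankar~\cite{GJLS} proved eventual periodicity for a different problem, that of counting cliques when $\alpha_2=o(n)$. Their proof rests on an exact reduction to weighted graphs, and no such reduction is known for $p\ge3$. We use weighted graphs only to locate one class that is almost joined to the rest, and then remove that class from the graph itself.

Our second result identifies the core for small residues. For real $x\ge0$, let
\[
h(x):=\max_{m\in\Z,\ m\ge2}\,(x+2-m)\Bigl(1-\frac1m\Bigr).
\]

\begin{theorem}\label{thm:exact}
There is a constant $C$ such that for all $\ell\ge1$, $p\ge C\ell^2$ and $t\ge1$,
\[
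\varrho_p(tp+\ell+1)=\frac{(t-1)(p-h(\ell))+h(\ell)}{t(p-h(\ell))+h(\ell)}.
\]
Moreover, every asymptotically extremal graph consists of $m+t-1$ classes, each spanning $o(n^2)$ edges, where $m$ attains the maximum in $h(\ell)$. Pairs among the first $m$ classes have density $(\ell+2-m)/p+o(1)$, and all other pairs have density $1-o(1)$.
\end{theorem}

Conjecture~\ref{conj} predicts this formula with $\ell/2$ in place of $h(\ell)$, and the two agree only for $\ell\le4$. For $t=1$, the upper bound is due to~\cite{LRSS}, where it was matched for special $\ell$ when $p$ is a large power of $2$. The case $\ell=5$ shows that the bound $\varrho_p(p+6)\le8/(3p)$ discussed in~\cite{BBL} is attained for all large $p$. The condition $p\ge C\ell^2$ is optimal up to $C$: by Lemma~\ref{lem:embed}, the structure described forces a $K_q$ when $m\ge3$ and $(\ell+2-m)^2>p$.

We do not determine the core for the remaining residues, and we do not know whether periodicity always starts at $q=2p+1$.

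\subsection{Weighted Tur\'an problems}
A \emph{weighted clique} $W$ is a finite set with weights $d_{uv}=d_{vu}\in(0,1]$ on its pairs. Put $d_{uu}=0$ and $\beta_{uv}=1-d_{uv}$, and define
\[
Q(y):=2\sum_uy_u-\sum_{u,v}\beta_{uv}y_uy_v,\qquad\lambda(W):=\max_{y\ge0}Q(y).
\]
Optimizing the scale of $y$ shows that $1-1/\lambda(W)$ is the maximum of $\sum d_{uv}x_ux_v$ over probability vectors $x$. This is the Lagrangian of $W$ in the sense of Motzkin and Straus~\cite{MS}. We call $W$ \emph{reduced} if it has an optimal vector $y$ with positive entries.

For an ordering $v_1,v_2,\dots$ of $W$, let $f_i:=\prod_{j<i}d_{v_iv_j}$. With $p$ fixed, define
\[
\kappa(W):=\max_{\text{orderings}}\ \sum_i\lceil pf_i\rceil,\qquad D(W):=\kappa(W)-p\lambda(W).
\]
For the empty set these quantities are $0$. Regular pairs with the densities of $W$ force a clique of order $\kappa(W)$ when $\alpha_p=o(n)$. The inequality $D(W)\ge0$ is the weighted form of the upper bound in~\cite{EHSSS}. We prove two stability versions of it.

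\begin{theorem}\label{thm:w1}
If $W$ is reduced and $\lambda(W)>22pD(W)$, then some vertex $v$ satisfies $\sum_{u\ne v}\beta_{uv}<1/p$.
\end{theorem}

\begin{theorem}\label{thm:w2}
There is a constant $C$ such that if $\ell\ge0$, $p\ge C\ell^2$, $t\ge1$ and $\kappa(W)\le tp+\ell$, then
\[
\lambda(W)\le t+\psi(\ell),\qquad\text{where }\psi(x):=\frac{h(x)}{p-h(x)}.
\]
If $\ell\ge1$ and equality holds, then $W$ has $m+t-1$ vertices, where $m$ attains the maximum in $h(\ell)$. The weights among some $m$ of them equal $(\ell+2-m)/p$, and all other weights equal $1$.
\end{theorem}

Section~\ref{sec:weighted} contains the proofs of these two theorems. In Section~\ref{sec:RT} we deduce Theorem~\ref{thm:period} and reduce Theorem~\ref{thm:exact} to a construction, which is given in Section~\ref{sec:lower}.

\section{Proofs of Theorems~\ref{thm:w1} and~\ref{thm:w2}}\label{sec:weighted}
Placing the vertices of a set $U$ at the end of an ordering shows that
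\begin{equation}\label{eq:kappa}
\kappa(W-U)\le\kappa(W)-|U|.
\end{equation}
Given an ordering, let $F_i(v):=\prod_{j<i}d_{vv_j}$. Then $f_i=F_i(v_i)$, and $F_i(v_j)=0$ for $j<i$. The ordering is \emph{greedy} if $f_i=\max_vF_i(v)$ for all $i$. Any vertex can start a greedy ordering, and the $f_i$ are non-increasing along it.

\begin{lemma}\label{lem:basic}
Let $W$ be reduced, with positive optimal vector $y$, and write $\lambda=\lambda(W)$.
\begin{enumerate}
\item[(a)] $\sum_v\beta_{uv}y_v=1$ for every $u$. Hence $y_u\le1$ and $\sum_uy_u=\lambda$.
\item[(b)] $\lambda(W-U)\ge\lambda-\sum_{u\in U}y_u$. Also, $\lambda(W-u)$ is at least $\lambda-y_u^2$, and at least $\lambda-2y_u^2d_{uv}$ for each $v\ne u$.
\item[(c)] Every ordering satisfies
\begin{equation}\label{eq:id}
\sum_if_i-\lambda=\sum_i\sum_vy_v\beta_{vv_i}\bigl(f_i-F_i(v)\bigr).
\end{equation}
\item[(d)] In a greedy ordering, put $k_i:=\lceil pf_i\rceil$ and $b_i:=\sum_{j<i}y_{v_j}\beta_{v_iv_j}$. Then $\sum_ik_ib_i\le D(W)$.
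\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) says that the gradient of $Q$ vanishes at $y$. Therefore $Q(y+z)=\lambda-\sum\beta_{uv}z_uz_v$ for every $z$. For (b), choose $z$ so as to erase the entries in $U$ (and use (a)), to erase $y_u$, or to move $y_u$ onto $v$.

For (c), use (a) and the telescoping sum $\sum_i\beta_{vv_i}F_i(v)=1$.

In a greedy ordering all terms of \eqref{eq:id} are nonnegative. Those with $v=v_j$ and $j<i$ add up to $\sum_if_ib_i$. Since $b_i\le1$, we get $D(W)\ge\sum_i(k_i-pf_i)+p\sum_if_ib_i\ge\sum_ik_ib_i$.
\end{proof}

Passing to the support of an optimal vector, we see that $D(W)\ge0$ for every $W$.

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Write $D=D(W)$, and fix a positive optimal vector $y$ and a greedy ordering. Call $v$ \emph{heavy} if $y_v\ge1/2$ and \emph{tiny} if $y_v\le1/(2p)$. Let $U$ be the set of tiny vertices. By \eqref{eq:kappa} and Lemma~\ref{lem:basic}(b), we have $0\le D(W-U)\le D-|U|/2$. Thus $|U|\le2D$.

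By parts (a) and (d) of the lemma,
\[
\sum_vy_v(1-y_v)=2\sum_iy_{v_i}b_i\le2D.
\]
So the vertices that are not heavy have total weight at most $4D$, and there are at least $\lambda(W)-4D>20pD$ heavy vertices.

For heavy $v$, write $\sum_{u\ne v}\beta_{uv}=s(v)+s'(v)$. Here $s(v)$ collects the vertices $u$ that are tiny or come after $v$, and $s'(v)$ collects the others. By (a), each tiny vertex contributes at most $2$ to $\sum_{v\text{ heavy}}s(v)$. Hence this sum is at most $2|U|+2\sum_ib_i\le6D$, and at most $12pD$ heavy vertices have $s(v)\ge1/(2p)$.

Now let $v=v_i$ be heavy with $s(v)<1/(2p)\le s'(v)$. If $s'(v)<1/4$, then $k_i\ge p(1-s(v)-s'(v))\ge p/2$. So $k_is'(v)\ge1/4$ whether or not $s'(v)<1/4$. As $b_i\ge s'(v)/(2p)$, we obtain $k_ib_i\ge1/(8p)$. By (d), there are at most $8pD$ such vertices.

Some heavy vertex is of neither kind, and it satisfies $s(v)+s'(v)<1/p$.
\end{proof}

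\begin{proof}[Proof of Theorem~\ref{thm:w2}]
The function $h$ is convex, with $h(0)=0$ and slopes in $[1/2,1)$. Taking $m=\lceil\sqrt\ell\rceil+1$ shows that $h(\ell)\ge\ell-2\sqrt\ell$. On $[0,p)$, the function $\psi$ is strictly convex, and its slope at $x>0$ lies in $(1/(2p),\,p/(p-x)^2]$.

We use induction on $\ell$. The case $\ell=0$ is the inequality $D(W)\ge0$. Let $\ell\ge1$ and suppose that $\lambda:=\lambda(W)\ge t+\psi(\ell)$. Then $D(W)\le\ell-h(\ell)\le2\sqrt\ell$. In this proof, $o(1)$ denotes a quantity tending to $0$ as $C\to\infty$, uniformly in everything else.

By \eqref{eq:kappa} and induction, deleting any vertex lowers $\lambda$ by more than $1/(2p)$. So $W$ is reduced, and Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:crit}
y_u^2>\frac1{2p}\qquad\text{and}\qquad y_u^2d_{uv}>\frac1{4p}\quad(v\ne u).
\end{equation}
Put $\tau:=\min_uy_u$ and $\eps:=2\sqrt\ell/(p\tau)$. Then $\eps=o(1)$, and the left side of \eqref{eq:id} is at most $D(W)/p\le\eps$ for every ordering.

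\medskip\noindent\emph{Step 1: the weights are close to $0$ or $1$.}
Take a greedy ordering starting at an arbitrary vertex $u$. Since $1-f_i\le b_i/\tau$, Lemma~\ref{lem:basic}(d) gives $\sum_if_i(1-f_i)\le\eps$. Also $t\le\sum_if_i\le t+\ell/p$. Hence exactly $t$ of the $f_i$ are at least $1/2$, and
\[
\sum_{i\le t}(1-f_i)+\sum_{i>t}f_i\le2\eps.
\]
For $i\ge2$ we have $f_i-F_i(v)\ge\beta_{uv}-(1-f_i)$. Keeping only the terms of \eqref{eq:id} with $2\le i\le t$, we find that
\[
\sum_vy_v\beta_{uv}\sum_{i=2}^t\beta_{vv_i}\le\eps+\sum_{i=2}^t(1-f_i)\le3\eps.
\]
Moreover, $\sum_{i=2}^t\beta_{vv_i}\ge F_2(v)-F_{t+1}(v)\ge d_{uv}-2\eps$. Therefore
\begin{equation}\label{eq:01}
\sum_vy_v\beta_{uv}d_{uv}\le5\eps\qquad\text{for every }u.
\end{equation}
If $y_u=\tau<1/2$, then $\sum_{v\ne u}y_v\beta_{uv}>1/2$, so some $v\ne u$ has $d_{uv}\le10\eps$. By \eqref{eq:crit}, this gives $\tau>1/(80\sqrt\ell)$, a bound which also holds if $\tau\ge1/2$. Consequently,
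\[
\eps=o(\tau^2),\qquad \ell/\tau^2=o(p),\qquad \min(d_{uv},\beta_{uv})\le10\eps/\tau=o(\tau).
\]

\noindent\emph{Step 2: there are $t$ classes.}
Write $u\sim v$ if $d_{uv}<1/2$. Suppose that $v\sim u\sim w$ but $v\not\sim w$. Start an ordering with $v,w$ and continue greedily. In \eqref{eq:id}, only terms with $i=2$ can be negative, and the negative terms add up to at least $-\beta_{vw}=-o(\tau)$. The term of $u$ with $i=2$ is at least $(1-o(1))\tau$. This contradicts the bound $\eps$ on the left side. So $\sim$ is an equivalence relation.

By \eqref{eq:01}, $\sum_{v\not\sim u}y_v\beta_{uv}\le10\eps$ for all $u$. Hence each class $K$ has weight $Y_K:=\sum_{v\in K}y_v\in[1-10\eps,2]$. Put
\[
X:=\sum_{(u,v):\,u\not\sim v}y_uy_v\beta_{uv},\qquad\xi:=\max_u\sum_{v\not\sim u}\beta_{uv}.
\]
Then $\xi\le X/\tau^2$ and $\xi\le10\eps/\tau=o(1)$. It follows that $f_i\ge1/2$ exactly when $v_i$ is the first vertex of its class. So there are $t$ classes.

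\medskip\noindent\emph{Step 3: bounding $\lambda$ class by class.}
For $u\in K$, let $x_u:=y_u/Y_K$ and $M_u:=\max_{v\in K}d_{uv}$. Put $\ell_K:=0$ if $|K|=1$, and otherwise
\[
\ell_K:=p\sum_{u\in K}x_uM_u+|K|-2.
\]
Since $M_u=o(1)$ and $|K|\le2/\tau$, we have $\ell_K=o(p)$.

For $z>0$, let $A_z:=\{u\in K:M_u>z\}$. By Cauchy--Schwarz, the sum of $x_ux_v$ over ordered pairs of distinct vertices of $A_z$ is at most $(1-1/|K|)\sum_{u\in A_z}x_u$. Integrating over $z$ and using $d_{uv}\le\min(M_u,M_v)$ gives
\begin{equation}\label{eq:class}
\sum_{u,v\in K}d_{uv}x_ux_v\le\Bigl(1-\frac1{|K|}\Bigr)\sum_{u\in K}x_uM_u\le\frac{h(\ell_K)}p.
\end{equation}
Thus $Q(y|_K)\le1+\psi(\ell_K)$, and
\begin{equation}\label{eq:split}
\lambda=\sum_KQ(y|_K)-X\le t+\sum_K\psi(\ell_K)-X.
\end{equation}

\noindent\emph{Step 4: a random ordering.}
Independently in each class $K$, choose a vertex $u_K$ with distribution $x$. List these $t$ vertices first. Next, for each class with $|K|\ge2$, list a vertex $v\in K$ with $d_{u_Kv}=M_{u_K}$. Finally list the remaining vertices, each of which contributes at least $1$ to $\sum\lceil pf_i\rceil$. This gives
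\[
tp+\ell\ge tp-p\sum_{\{K,K'\}}\beta_{u_Ku_{K'}}+\sum_{K:\,|K|\ge2}\bigl((1-\xi)pM_{u_K}+|K|-2\bigr).
\]
The first sum has expectation at most $\frac X2(1-10\eps)^{-2}\le0.55X$. Hence $(1-\xi)\sum_K\ell_K\le\ell+0.55pX$. Since $\xi\ell\le X\ell/\tau^2=o(p)X$, we conclude that
\[
\sum_K\ell_K\le\ell+0.7pX.
\]
Up to the largest of $\ell$ and the $\ell_K$, the slope of $\psi$ is at most $1.1/p$. Continuing $\psi$ from there with slope $1.1/p$ produces a convex function vanishing at $0$, which is therefore superadditive. So $\sum_K\psi(\ell_K)\le\psi(\ell)+0.77X$, and \eqref{eq:split} yields $\lambda\le t+\psi(\ell)-0.23X$.

Thus $\lambda=t+\psi(\ell)$, $X=0$, and equality holds throughout. By strict convexity, one class $K$ has $\ell_K=\ell$, and the others are single vertices. Equality in \eqref{eq:class} forces all weights inside $K$ to be equal, and $m=|K|$ to attain the maximum in $h(\ell)$.
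\end{proof}

\section{Ramsey-Tur\'an density}\label{sec:RT}
We first attach a weighted clique to an arbitrary extremal sequence, using standard facts on graph limits~\cite[Chapter 11]{Lov}.

\begin{lemma}\label{lem:limit}
Let $(G_n)$ be asymptotically extremal for $\varrho_p(q)$. There is a reduced weighted clique $W$, with positive optimal vector $y$ and $\lambda(W)=\lambda_p(q)$, such that the following holds along a subsequence. All but $o(n)$ vertices of $G_n$ can be split into sets $V_u$, $u\in W$, of size $(y_u/\lambda(W)+o(1))n$, each spanning $o(n^2)$ edges. For $u\ne v$, the pair $(V_u,V_v)$ is $o(1)$-regular, and every vertex of $V_u$ has $(d_{uv}+o(1))|V_v|$ neighbors in $V_v$.
\end{lemma}
\begin{proof}
After passing to a subsequence and relabeling, $G_n$ converges in cut norm to a graphon $1-B$. Let $f\colon[0,1]\to[0,1]$ be measurable with $\int f>0$. Keep each vertex independently, with probability equal to the mean of $f$ on its interval. The resulting graphs have linear order, are $K_q$-free and have $\alpha_p=o(n)$. So their density is at most $\varrho_p(q)+o(1)$. This shows that
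\[
R(f):=\langle f,Bf\rangle-(1-\varrho_p(q))\Bigl(\int f\Bigr)^2\ge0
\]
for all bounded $f\ge0$, while $R(1)=0$. Considering $f=1+\delta g$ for small $\delta$ of either sign gives $R(g)\ge0$ for all bounded $g$. Hence $B$ is a positive semidefinite kernel.

Sample $x_1,x_2,\dots\in[0,1]$ independently, and form the matrix with entries $B(x_i,x_j)$ off the diagonal and $1$ on it. Almost surely, it is positive semidefinite. Indeed, averaging $B$ over dyadic squares gives positive semidefinite matrices with diagonal entries at most $1$, whose other entries converge to $B(x_i,x_j)$.

In such a matrix, an entry $1$ in position $(i,j)$ forces rows $i$ and $j$ to be equal. The graphon has $K_q$-density zero, so any $q$ indices include such a pair. Hence there are fewer than $q$ different rows, and the sample is a blow-up of a weighted clique.

Almost surely, the samples converge to $1-B$. So $G_n$ converges to the step function of a weighted clique $W$, with steps of positive length. The inequality $R\ge0$ shows that these lengths are proportional to an optimal vector, and that $\lambda(W)=\lambda_p(q)$. Convergence to a step function provides the regular pairs. Finally, we discard the $o(n)$ vertices of atypical degree.
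\end{proof}

The next lemma is a version of the embedding arguments in~\cite{EHSSS,LRSS,BBL}.

\begin{lemma}\label{lem:embed}
The weighted clique in Lemma~\ref{lem:limit} satisfies $\kappa(W)\le q-1$.
\end{lemma}
\begin{proof}
Fix an ordering of $W$ and process it backwards. When we reach $v_i$, the vertices chosen so far form a clique whose common neighborhood $C_j$ in $V_{v_j}$ has linear size for each $j\le i$. By regularity and $\alpha_p=o(n)$, the set $C_i$ contains a $K_p$ whose vertices have at least $(d_{v_iv_j}-o(1))|C_j|$ neighbors in $C_j$, for all $j<i$.

Pick $z_j\in C_j$ independently and uniformly for $j<i$. In expectation, at least $pf_i-o(1)$ vertices of this $K_p$ are adjacent to all the $z_j$. Since $pf_i>\lceil pf_i\rceil-1$, some fixed set of $\lceil pf_i\rceil$ of its vertices is adjacent to all the $z_j$ with probability bounded away from $0$. We add this set to the clique and continue. The final clique has order $\sum_i\lceil pf_i\rceil$.
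\end{proof}

We control cliques inside a class by means of hypergraphs of large girth, an idea used by R\"odl~\cite{Rodl} and by Balogh and Lenz~\cite{BL2}.

\begin{lemma}\label{lem:girth}
For every finite set $X$ and $\eps>0$, there is a $p$-uniform hypergraph on a vertex set $U$ with the following properties.
\begin{enumerate}
\item[(a)] If every pair in a set of at least two vertices is covered by an edge, then the set lies in a unique edge.
\item[(b)] Every subset of $X\times U$ of density at least $2\eps$ contains $B\times E$ for some edge $E$ and some $B\subseteq X$ with $|B|\ge\eps|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By a theorem of Erd\H{o}s and Hajnal~\cite{EH}, there is a $p$-uniform hypergraph without cycles of length $2$ or $3$ in which every set of at least $\eps2^{-|X|}|U|$ vertices contains an edge. The girth gives (a). In (b), at least $\eps|U|$ vertices of $U$ have a fibre of size at least $\eps|X|$, and at least $\eps2^{-|X|}|U|$ of them have the same fibre.
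\end{proof}

\subsection{$\lambda_p(q)=\lambda_p(q-p)+1$}
\begin{proof}[Proof of Theorem~\ref{thm:period}]
Take any asymptotically extremal sequence. It suffices to find a subsequence with the stated structure, so we apply Lemma~\ref{lem:limit}. By \eqref{eq:join} and Lemma~\ref{lem:embed}, we have $\lambda(W)\ge t\ge22p^2$ and $D(W)\le\ell<p$. Theorem~\ref{thm:w1} gives a vertex $v$ with
\[
p\sum_{u\ne v}\beta_{uv}<1.
\]
Put $A:=V_v$ and $B:=\bigcup_{u\ne v}V_u$. Consider a clique in $G_n[B]$ with at most $p$ vertices in each class. It has at least $(1-p\sum_{u\ne v}\beta_{uv}-o(1))|A|$ common neighbors in $A$, and these span a $K_p$. Hence it has fewer than $q-p$ vertices.

We now eliminate all other cliques. Apply Lemma~\ref{lem:girth} with $X=B$, where $\eps\to0$ and $\eps|B|>\alpha_p(G_n)\cdot|W|$. Define a graph $G'$ on $B\times U$ as follows. Join $(x,s)$ and $(x',s')$ if $xx'\in E(G_n)$ and either $x,x'$ lie in different classes, or $s,s'$ are distinct vertices of a common edge of the hypergraph.

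By Lemma~\ref{lem:girth}(a), a clique of $G'$ projects injectively to a clique of $G_n[B]$ with at most $p$ vertices in each class. So $G'$ is $K_{q-p}$-free. By Lemma~\ref{lem:girth}(b), every set of density $2\eps$ in $G'$ contains $B'\times E$, where $B'$ spans a $K_p$ inside one class and $E$ is an edge. Matching this $K_p$ with $E$ gives a $K_p$ in $G'$. So $\alpha_p(G')=o(|V(G')|)$.

The densities between the sets $V_u\times U$ are still $d_{uv}+o(1)$. Taking random subsets of these sets, with sizes proportional to an optimal vector of $W-v$, shows that $\lambda_p(q-p)\ge\lambda(W-v)$. Together with \eqref{eq:join} and Lemma~\ref{lem:basic}, this gives
\[
\lambda_p(q)-1\ge\lambda_p(q-p)\ge\lambda(W-v)\ge\lambda_p(q)-y_v^2\ge\lambda_p(q)-1.
\]
Equality holds throughout. This proves the recurrence, and shows that $y_v=1$.

By Lemma~\ref{lem:basic}(a), we now have $\beta_{uv}=0$ for all $u\ne v$. So $|A|=(1+o(1))n/\lambda_p(q)$, and every vertex of $B$ is adjacent to $(1-o(1))|A|$ vertices of $A$. Therefore \emph{every} clique of $G_n[B]$ extends by a $K_p$ in $A$, and $G_n[B]$ is $K_{q-p}$-free. Finally, $y$ restricts to an optimal vector of $W-v$, so $G_n[B]$ has density $\varrho_p(q-p)+o(1)$.
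\end{proof}

\subsection{$\lambda_p(tp+\ell+1)=t+\psi(\ell)$}
The following construction is proved in the next section.

\begin{theorem}\label{thm:constr}
There is a constant $C$ such that if $m\ge2$, $a\ge\max\{1,m(m-2)\}$ and $p\ge Ca^2$ are integers, then
\[
\varrho_p(p+a+m-1)\ge\frac ap\Bigl(1-\frac1m\Bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $m$ attain the maximum in $h(\ell)$, and put $a:=\ell+2-m$. Then $1\le a\le\ell$, and comparing $m$ with $m-1$ shows that $a\ge m(m-2)$. Theorem~\ref{thm:constr} gives $\varrho_p(p+\ell+1)\ge h(\ell)/p$, and \eqref{eq:join} then gives $\lambda_p(tp+\ell+1)\ge t+\psi(\ell)$. The matching upper bound and the structure follow from Lemmas~\ref{lem:limit} and~\ref{lem:embed} and Theorem~\ref{thm:w2}.
\end{proof}

\section{Lower bounds for $\varrho_p(p+\ell+1)$}\label{sec:lower}
We prove Theorem~\ref{thm:constr}. Put $d:=a/p$ and $\e(x):=\exp(2\pi\mathrm{i}x)$. We may assume that $d\le1/100$ and $ma\le p/10$.

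Our graph has $m$ classes. Between any two of them we place a copy of the complex Bollob\'as-Erd\H{o}s graph of~\cite{LRSS}, which arranges the vertices of each inner $K_p$ on a circle. The new ingredient is that a given $K_p$ is arranged in a different cyclic order for each of the other classes.

\subsection{From cyclic orders to graphs}
For distinct $j,k\in[m]$, let $\pi_{jk}\colon[p]\to\Z_p$ be a bijection, viewed as a cyclic order. A \emph{window} of an order is a set of $a$ consecutive elements. For nonempty $S\subseteq[p]$, let $\sigma_{jk}(S)$ be the length of the shortest arc of $\mathbb R/\Z$ containing $\pi_{jk}(S)/p$.

A family $(S_j)_{j\in J}$ of nonempty subsets of $[p]$, where $J\subseteq[m]$, is \emph{compatible} if for all distinct $j,k\in J$ the numbers $\sigma=\sigma_{jk}(S_j)$ and $\sigma'=\sigma_{kj}(S_k)$ satisfy
\begin{equation}\label{eq:compat}
\min(\sigma,\sigma')<d,\qquad\text{or}\qquad\max(\sigma,\sigma')<\tfrac12\ \text{ and }\ \sigma+\sigma'<\tfrac12+d.
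\end{equation}

\begin{lemma}\label{lem:geo}
If every compatible family has $\sum_j|S_j|<q$, then $\varrho_p(q)\ge d(1-1/m)$.
\end{lemma}
\begin{proof}
Fix $\eps>0$, let $s$ be large, and put $\eta:=s^{-1/3}$. Partition the unit sphere of $(\mathbb C^s)^{m-1}$ into finitely many cells of equal measure and diameter at most $1/s$. Let $X$ contain one point from each cell. Take $U$ from Lemma~\ref{lem:girth}, and label the vertices of each of its edges by $[p]$.

Each class $V_j$ is a copy of $X\times U$. In $V_j$, we index the $m-1$ blocks of a vector $w\in X$ as $w^k$, $k\ne j$. For $x\in[p]$, let $g_{j,x}$ be the isometry that multiplies each block $w^k$ by $\e(\pi_{jk}(x)/p)$. Write $\langle w,z\rangle:=\sum_iw_iz_i$, and let $\Omega$ be the convex cone $\{r\e(\theta):r>0,\ 0<\theta<d\}$. The edges are as follows.
\begin{itemize}
\item Two vertices $(w,u),(w',u')\in V_j$ are adjacent if $u,u'$ are distinct vertices of a common edge, with labels $x,x'$, and $\|g_{j,x}^{-1}w-g_{j,x'}^{-1}w'\|\le\eta$.
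\item For $j\ne k$, the vertices $(w,u)\in V_j$ and $(z,u')\in V_k$ are adjacent if $\Omega$ contains the closed disc of radius $\eta^2$ around $\langle w^k,z^j\rangle$.
\end{itemize}
For independent uniform $w,z\in X$, the variable $\sqrt s\langle w^k,z^j\rangle$ converges in distribution to a nondegenerate, rotation-invariant complex Gaussian. Since $\sqrt s\,\eta^2\to0$, the density between any two classes tends to $d$.

A subset of $V_j$ of density $2\eps$ contains a product $B\times E$ as in Lemma~\ref{lem:girth}(b). By concentration of measure, the $\eta/2$-neighborhood of $B$ covers more than a $1-1/p$ fraction of the sphere. So there is a point $w$ such that each $g_{j,x}w$ is within $\eta/2$ of some $w_x\in B$. Pairing $w_x$ with the vertex of $E$ labeled $x$ gives a $K_p$. Hence $\alpha_p\le2\eps n$.

Now consider a clique. By Lemma~\ref{lem:girth}(a), its vertices in $V_j$ have distinct labels, forming a set $S_j$. (A single vertex may be given any label.) We show that the nonempty sets $S_j$ are compatible.

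Fix $j\ne k$. For $x\in S_j$, put $\theta_x:=\pi_{jk}(x)/p$, and write block $k$ of the corresponding vector as $\e(\theta_x)\tilde w_x$. Define $\theta'_y$ and $\tilde z_y$ for $y\in S_k$ symmetrically. Fix $x_0\in S_j$ and $y_0\in S_k$, and let $\mu_x:=\langle\tilde w_x,\tilde z_{y_0}\rangle$ and $\mu'_y:=\langle\tilde w_{x_0},\tilde z_y-\tilde z_{y_0}\rangle$. Then
\[
|\langle\tilde w_x,\tilde z_y\rangle-\mu_x-\mu'_y|=|\langle\tilde w_x-\tilde w_{x_0},\tilde z_y-\tilde z_{y_0}\rangle|\le\eta^2,
\]
and so
\[
\zeta_{xy}:=\e(\theta_x+\theta'_y)(\mu_x+\mu'_y)\in\Omega\qquad\text{for all }x\in S_j,\ y\in S_k.
\]

If $\sigma\ge1/2$, then some convex combination $\sum_xc_x\e(\theta_x)$ vanishes. Therefore $\e(\theta'_y)\sum_xc_x\e(\theta_x)\mu_x=\sum_xc_x\zeta_{xy}\in\Omega$ for every $y$, which gives $\sigma'<d$. The case $\sigma'\ge1/2$ is symmetric.

Otherwise, choose $x,x',y,y'$ with $\theta_{x'}=\theta_x+\sigma$ and $\theta'_{y'}=\theta'_y+\sigma'$. Then
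\[
\zeta_{xy}+\e(\tfrac12-\sigma)\zeta_{x'y}+\e(\tfrac12-\sigma')\zeta_{xy'}+\e(1-\sigma-\sigma')\zeta_{x'y'}=0.
\]
Measured in full turns, the four terms have arguments in $(0,1-\sigma-\sigma'+d)$. They cannot lie in an open half-plane, so $\sigma+\sigma'<1/2+d$.
\end{proof}

We will find orders for which every compatible family with $|J|\ge2$ has the following two properties.
\begin{enumerate}
\item[(A)] Suppose that $i\in[m]\setminus J$, and that each $S_j$ has at least two elements and lies in a window of $\pi_{ji}$. Then $\sum_j(|S_j|-1)\le a-1$.
\item[(B)] If $|S_j|>a$ for all $j\in J$, then $\sum_j|S_j|\le0.9p$.
\end{enumerate}
These imply Theorem~\ref{thm:constr}. Indeed, take any compatible family. If some $|S_i|\ge p/2+1$, then $\sigma_{ij}(S_i)\ge1/2$ for all $j\ne i$, so every other $S_j$ lies in a window of $\pi_{ji}$. Apply (A) to those of the other sets that have at least two elements; its conclusion is trivial if there is at most one. This gives $\sum|S_j|\le p+(m-1)+(a-1)$. If there is no such $i$, then (B) gives $\sum|S_j|\le0.9p+ma\le p$. Lemma~\ref{lem:geo} now applies.

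In the situation of (B), we have $\sigma_{jk}(S_j)\ge d$, so the second alternative in \eqref{eq:compat} holds for every pair.

We construct the orders first for all large $a$ and $p\ge100a^2$, and then for fixed $a$ and all large $p$. Together, these two cases yield the constant $C$.

\subsection{Large $a$}
Here $o(1)$ refers to $a\to\infty$. By approximating normalized indicator functions, we fix real trigonometric polynomials $g_1,g_2$ of mean zero such that
\[
g_1\ge1\text{ on }[0,0.505],\quad\|g_1\|_2^{-2}\ge0.9,\qquad g_2\ge1\text{ on }[0,0.26],\quad\|g_2\|_2^{-2}\ge2.7.
\]
Let $H$ be an absolute constant bounding their degrees.

We choose frequencies by Behrend's method~\cite{Beh}. Put $T:=\lceil(5m)^{1/3}\rceil$. Some sphere centered at the origin contains $m$ points of $[T]^5$, and no three of them are collinear. Read them as integers $n_1,\dots,n_m$ in base $2HT$. For each $i$, the numbers $c(n_k-n_i)$, with $k\ne i$ and $0<|c|\le H$, are distinct and nonzero. Their absolute values are at most $P/4$, where $P:=4H(2HT)^5=O(m^{5/3})=o(a)$.

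Take a prime $r\in[p/(8a),p/(4a)]$ and put $M:=\lceil p/r\rceil$, so that $4a\le M<r$. Let $\gamma_k:=\lfloor rn_k/P\rfloor$. For each $i$, the number $0$ and the numbers $c(\gamma_k-\gamma_i)/r$ are then $1/(2P)$-separated modulo $1$. In particular, the $\gamma_k$ are distinct modulo $r$.

Identify $[p]$ with $[M]\times\Z_r$ minus $Mr-p$ elements of $\{M\}\times\Z_r$. In the order $\pi_k$, \emph{row} $\rho$ consists of the elements $(z,y)$ with $y+\gamma_kz=\rho$. List the rows $0,1,\dots,r-1$ in turn, each by increasing $z$. Then
\[
\pi_k(z,y)/p=(y+\gamma_kz)/r+O(1/a).
\]
We set $\pi_{jk}:=\pi_k$.

Suppose that distinct elements $(z,y)$ and $(z',y')$ share a window of $\pi_k$. Then $z\ne z'$. They lie in the same row if $|z-z'|\le a$, and otherwise the one with the smaller first coordinate lies in the row following that of the other. So $y-y'+\gamma_k(z-z')$ takes a value determined by $z$ and $z'$ alone. As $r$ is prime, this happens for at most one $k$.

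Hence $\sigma_{jk}(S_j)\ge d$ also in the situation of (A), and the second alternative in \eqref{eq:compat} holds in both situations. Put $N:=|J|$, and let $o_j$ be the number of $k\in J\setminus\{j\}$ with $\sigma_{jk}(S_j)\le0.255$. Then $0\le o_j\le N-1$ and $\sum_jo_j\ge\binom N2$. By convexity,
\begin{equation}\label{eq:34}
\sum_{j\in J}\frac1{N+2o_j}\le\frac N2\Bigl(\frac1N+\frac1{3N-2}\Bigr)\le\frac34.
\end{equation}

Let $I$ be a set of consecutive elements in one row of $\pi_i$, where $i\notin J\setminus\{j\}$. We claim that
\begin{equation}\label{eq:sieve}
|S_j\cap I|\le\frac{|I|+2P}{0.9(N+2o_j)}.
\end{equation}
On $I$, the value $\pi_k(z,y)/p$ equals a constant plus $(\gamma_k-\gamma_i)z/r+O(1/a)$. So for each $k\in J\setminus\{j\}$ there is a translate $g^{(k)}$ of $g_1$ or $g_2$ with $g^{(k)}((\gamma_k-\gamma_i)z/r)\ge1$ on $S_j\cap I$, and we can use $g_2$ for $o_j$ of these $k$. Put
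\[
F(z):=1+\sum_k\frac{g^{(k)}((\gamma_k-\gamma_i)z/r)}{\|g^{(k)}\|_2^2},\qquad\Gamma:=1+\sum_k\|g^{(k)}\|_2^{-2}\ge0.9(N+2o_j).
\]
Then $F\ge\Gamma$ on $S_j\cap I$, and the squared moduli of the coefficients of $F$ sum to $\Gamma$. The large sieve~\cite{Mont} states that for $\delta$-separated frequencies $\omega_s$ and an interval $I$ of integers,
\[
\sum_{z\in I}\Bigl|\sum_sc_s\e(\omega_sz)\Bigr|^2\le(|I|+1/\delta)\sum_s|c_s|^2.
\]
Hence $|S_j\cap I|\Gamma^2\le(|I|+2P)\Gamma$, which proves \eqref{eq:sieve}.

A window of $\pi_i$ is a union of at most two such sets $I$. So in (A), inequalities \eqref{eq:34} and \eqref{eq:sieve} give $\sum|S_j|\le\frac56(a+4P)<a$. For (B), we split $S_j$ along the $r$ rows of $\pi_j$ and obtain $\sum|S_j|\le\frac56(p+2Pr)\le0.9p$.

\subsection{Fixed $a$}
When $a$ is small, we prescribe how each window looks in the other orders. The patterns come from the following lemma.

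\begin{lemma}\label{lem:design}
Let $b\ge\nu^2$. There are bijections $\phi_{jk}\colon[b]\to\Z_b$, for distinct $j,k\in[\nu]$, with the following property. Let $J\subseteq[\nu]$ have size $N\ge2$, and let $T_j\subseteq[b]$ have size $s_j+1\ge2$ for $j\in J$. Suppose that for all distinct $j,k\in J$, the shortest arcs containing $\phi_{jk}(T_j)$ and $\phi_{kj}(T_k)$ have total length at most $b/2$. Then $\sum_js_j\le b-2$.
\end{lemma}
\begin{proof}
Put $w:=\lfloor b/2\rfloor$. The hypothesis implies $s_j+s_k\le w$, and so $\sum s_j\le Nb/4$. This settles $N\le3$.

For $N\ge4$, choose the bijections independently and uniformly. We bound the expected number of families that satisfy the hypothesis and have $\sum s_j=b-1$; every counterexample contains one. By choosing two starting points and $s_j+s_k$ gaps, we see that the condition for $j,k$ holds with probability at most
\[
P_{jk}:=b^2\binom w{s_j+s_k}\binom b{s_j+1}^{-1}\binom b{s_k+1}^{-1}.
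\]
These events are independent for different pairs.

Suppose that $N=4$, so that $b\ge16$. Every sum $s_j+s_k$ is then $w-1$ or $w$, and hence $w-2\le2s_j\le w+1$. So there are at most $16$ choices for the sizes, $\binom w{s_j+s_k}\le b/2$, and $\binom b{s_j+1}\ge\binom b4\ge b^4/37$. The contribution to the expectation is at most
\[
16\binom\nu4(b^3/2)^6(b^4/37)^{-8}\le37^8b^{-12}/96<0.01.
\]

Suppose that $N\ge5$. In terms of falling factorials, for $s_j\ge s_k$,
\[
P_{jk}=\frac{(s_j+1)(s_k+1)}{\binom{s_j+s_k}{s_k}}\cdot\frac{(w)_{s_j+s_k}}{(b-1)_{s_j}(b-1)_{s_k}}\le2^{3-s_k}\cdot2^{-s_j-s_k}.
\]
Indeed, the first fraction is non-increasing in $s_j$, and $(s+1)^2/\binom{2s}s\le2^{3-s}$. In the second, $w(w-1)\le(b-1)^2/4$, and each further ratio is at most $1/2$.

Number the sets so that $s_1\ge\dots\ge s_N$. Then $\sum_k(k-1)s_k\ge3\sum_{k\ge3}s_k\ge3(b/2-1)$, and therefore
\[
\prod_{j<k}P_{jk}\le2^{3\binom N2+N+2-(N+1/2)b}.
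\]
For a given $J$, the number of families is at most
\[
\binom{Nb}{b+N-1}\le(N-1)^{N-1}\Bigl(\frac{N^N}{(N-1)^{N-1}}\Bigr)^b\le(N-1)^{N-1}2^{(5N/8+1/2)b}.
\]
So the contribution of this $N$ is at most $\binom\nu N(N-1)^{N-1}2^{3\binom N2+N+2-3N\nu^2/8}$. For $\nu=5$ this equals $2^{-15/8}$. For $\nu\ge6$ it is at most $(2.72\,\nu\,2^{3\nu/2-3\nu^2/8})^N\le0.73^N$. As $0.01+\sum_{N\ge5}0.73^N<1$, the expectation is less than $1$.
\end{proof}

Fix $a$ and $m$, and let $p\to\infty$. Put $b:=a+1\ge(m-1)^2$. For each $i\in[m]$, take bijections $\phi^i_{jk}$ from Lemma~\ref{lem:design} with index set $[m]\setminus\{i\}$. Let $\omega_1\cdots\omega_p$ be a cyclic word made of blocks $12\cdots b$ followed by fewer than $b$ blocks $12\cdots a$. Any $a$ consecutive letters in it are distinct. Put $L:=\lfloor\log p\rfloor$.

Fix $j$. For $i\ne j$, define points $Y^i(1),\dots,Y^i(p)$ of the torus $(\mathbb R/\Z)^{[m]\setminus\{j\}}$ by
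\[
Y^i_i(x):=\frac xp,\qquad Y^i_k(x):=\frac{L^kx}p+\frac{\phi^i_{jk}(\omega_x)}b\quad(k\ne i,j).
\]
These points are equidistributed as $p\to\infty$, by Weyl's criterion. Indeed, a fixed nontrivial character takes the value $\e(\Lambda x/p)g(\omega_x)$ at $Y^i(x)$, where $g$ is a fixed function and $\Lambda$ is an integer with $0\ne\Lambda=o(p)$. Averaging over each block $12\cdots b$ first shows that its mean tends to $0$.

Two equidistributed lists of $p$ points can be matched so that matched points are at distance $o(1)$. To see this, cut the torus into small cubes and apply Hall's theorem, allowing matches between equal or touching cubes. Hall's condition holds for large $p$, because every proper nonempty union of cubes touches a further cube.

Hence there are an equidistributed list $Z(1),\dots,Z(p)$ and bijections $\pi_{ji}$ with $Y^i(\pi_{ji}(x))=Z(x)+o(1)$, uniformly in $i$ and $x$. These are our orders. They satisfy
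\begin{equation}\label{eq:orders}
\pi_{jk}(x)/p=Z_k(x)+o(1)=Y^i_k(\pi_{ji}(x))+o(1).
\end{equation}

To prove (A), let $T_j$ be the set of letters $\omega_{\pi_{ji}(x)}$ with $x\in S_j$. Then $|T_j|=|S_j|$. The term $L^kx/p$ varies by $o(1)$ on a window. So by \eqref{eq:orders}, the number $b\,\sigma_{jk}(S_j)$ is, up to $o(1)$, the length of the shortest arc containing $\phi^i_{jk}(T_j)$. In particular, $\sigma_{jk}(S_j)>d$. The second alternative in \eqref{eq:compat} now gives the hypothesis of Lemma~\ref{lem:design}, and so $\sum(|S_j|-1)\le b-2=a-1$.

To prove (B), note that equidistribution and \eqref{eq:orders} give $|S_j|\le p\prod_{k\in J\setminus\{j\}}\sigma_{jk}(S_j)+o(p)$. Thus $\sum|S_j|$ is at most $(1/2+o(1))p$ if $|J|=2$, and at most $(|J|2^{1-|J|}+o(1))p\le(3/4+o(1))p$ if $|J|\ge3$. This completes the proof of Theorem~\ref{thm:constr}.\qed

\end{document}
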